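# Existence and uniqueness of faithful quasi-hereditary covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Rouquier, a 1-faithful quasi-hereditary cover is determined by the images of its standard modules. Many natural covers are only 0-faithful, and 0-faithful covers need not be unique. We classify the 0-faithful split quasi-hereditary covers of any algebra that is finitely generated and projective over a commutative Noetherian ring. For given images of the standard modules, at most one of them has its costandard modules generated by the defining projective module. Over a ring of global dimension at most two, its existence is decided by a criterion that involves no extension groups.

For generically semisimple algebras this gives a uniqueness theorem that needs no 1-faithfulness. It applies to Schur algebras over the integers and to Cherednik categories $\mathcal O$ at all parameters. We also prove that the integral Temperley–Lieb algebra on at least three strands has exactly one 0-faithful cover.

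## 1. Introduction

A quasi-hereditary cover, in the sense of Rouquier [Rou], realises the module category of an algebra $B$ as a quotient of a highest weight category. Schur algebras cover group algebras of symmetric groups, and categories $\mathcal O$ of rational Cherednik algebras cover Hecke algebras [GGOR]. One of the main uses of the theory is to identify two highest weight categories by showing that they cover the same algebra.

The tool for this is Rouquier's uniqueness theorem [Rou, §4.2]. It requires both covers to be 1-faithful, which means that the quotient functor preserves $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between standardly filtered modules. This fails in basic cases, for instance for the Schur algebra over $\mathbb Z$ [Cr1] and for Hecke algebras at $q=-1$. Rouquier, Shan, Varagnolo and Vasserot [RSVV] and Losev [Lo1] weakened the hypothesis, at the price of matching a supplementary family of projective objects in advance.

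The known existence results are mostly tied to the same condition. The standardisation theorem of Dlab and Ringel [DR] starts from modules whose $\operatorname{Hom}$ and $\operatorname{Ext}^1$ groups are both directed; see [Bo, LNX] for constructions of 1-faithful covers. For Hecke algebras of Weyl groups, Du, Parshall and Scott [DPS1, DPS2] avoid the condition on $\operatorname{Ext}^1$ by forming universal extensions in an exact category.

Cruz and Erdmann [CE] studied the cover of the Temperley–Lieb algebra given by the Ringel dual of a $q$-Schur algebra, and asked in what sense it is unique. Over $\mathbb Z[x,x^{-1}]$ they proved uniqueness among the covers that induce an exact equivalence onto the same category of filtered modules.

This paper solves the existence and uniqueness problem one level below Rouquier's, for 0-faithful covers.

### Questions and setup

Let $R$ be a commutative Noetherian ring and $B$ an $R$-algebra, finitely generated and projective over $R$. We write a split quasi-hereditary cover as $(A,Ae)$, where $e$ is an idempotent with $eAe=B$. It is *0-faithful* if $M\mapsto eM$ is fully faithful on standardly filtered modules. We address three questions.

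1. *Which families of $B$-modules are the images of the standard modules of a 0-faithful cover, and what are all such covers?*
2. *If $B$ is generically semisimple, is a cover determined by the ordering it induces on the irreducible characters, without 1-faithfulness?*
3. *Is the cover of the Temperley–Lieb algebra unique, without any assumption on its standard modules?*

A sequence $W_1,\dots,W_t$ of $R$-projective $B$-modules is a *proper directed system* if two conditions hold. First, $\operatorname{End}_B(W_i)=R$ and $\operatorname{Hom}_B(W_j,W_i)=0$ for $j>i$. Second, $B$ has a filtration whose factors, from top to bottom, are $W_1\otimes U_1,\dots,W_t\otimes U_t$, with each $U_i$ a faithful projective $R$-module.

We call a cover *tight* if it is 0-faithful and each costandard module $\nabla$ is generated by $e\nabla$. We call it *bifaithful* if, over each residue field of a maximal ideal, $e$ kills no simple submodule of a standard module and no simple quotient of a costandard module.

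### Main results

Theorem 3.3.1 classifies all 0-faithful covers by a recursion. It has the following consequence.

**Theorem 1** (see Theorem 3.4.1). *Let $W_1,\dots,W_t$ be a proper directed system of $B$-modules.*

*(a) Up to equivalence, at most one tight cover sends its standard modules to $W_1,\dots,W_t$.*

*(b) If $R$ has global dimension at most two, such a cover exists.*

*(c) If this cover is 1-faithful, it is the only 0-faithful cover with these images.*

In particular, over a field, a 0-faithful cover with a simple preserving duality is determined by the set of images of its standard modules (Corollary 3.4.2).

**Theorem 2** (see Theorem 4.2.1). *Let $R$ be a Noetherian domain with fraction field $K$, and let $K\otimes B$ be split semisimple.*

*(a) Two bifaithful covers of $B$ are equivalent whenever their orderings of $\operatorname{Irr}(K\otimes B)$ have a common refinement.*

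*(b) Let $R$ be regular of dimension at most two, and fix a total ordering of $\operatorname{Irr}(K\otimes B)$. Then $B$ has a split quasi-hereditary cover for this ordering if and only if every layer of the associated chain of ideals of $B$ is a tensor product of two lattices. In that case there is exactly one tight cover for this ordering.*

*(c) If $R$ is a Dedekind domain, the tight covers are exactly the bifaithful ones.*

Tightness cannot be dropped, and the bound on the dimension is sharp (Subsection 4.3). Uniqueness forces a cover to inherit the symmetries of $B$.

**Theorem 3** (see Theorems 5.1.1 and 5.2.2). *In the setting of Theorem 2, let $(A,Ae)$ be a bifaithful cover of $B$.*

*(a) If $B$ has an anti-involution fixing its centre, every fibre of $A$ has a simple preserving duality.*

*(b) If $B$ is symmetric, the Ringel dual of $A$ is the bifaithful cover for the opposite ordering. Moreover, every fibre of $A$ is a cover of the corresponding fibre of $B$.*

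Finally, we answer the third question.

**Theorem 4** (see Theorem 6.2.1). *For $d\ge3$, the Temperley–Lieb algebra on $d$ strands over $\mathbb Z[x,x^{-1}]$ has exactly one 0-faithful split quasi-hereditary cover, up to equivalence. It is the one formed by the Ringel dual of the $q$-Schur algebra.*

The use of iterated universal extensions comes from [DR] and [DPS1]. For commutative $B$ our recursion resembles the algorithm of Braden and MacPherson [BM]. The new point concerns which extensions to use. Those that occur in a cover form a quotient of a costandard module. In a tight cover they are therefore generated by extension classes that are already visible in the regular $B$-module.

We do not classify covers that fail to be 0-faithful. Over a field, such covers are reached here only as fibres of deformations.

Section 2 fixes notation, and Section 3 contains the classification. Section 4 treats generically semisimple algebras. Section 5 is devoted to dualities and examples, and Section 6 to Temperley–Lieb algebras.

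## 2. Preliminaries

### 2.1. The setting

Throughout, $R$ is a commutative Noetherian ring. Algebras are finitely generated and projective over $R$, and modules are finitely generated. A *lattice* is a module that is projective over $R$. We write $\otimes=\otimes_R$, $D=\operatorname{Hom}_R(-,R)$, and $M(\mathfrak m)=M/\mathfrak mM$ for a maximal ideal $\mathfrak m$. The algebras $A(\mathfrak m)$ are the *fibres* of $A$.

For $B$-modules $X,W$ and a projective $R$-module $V$ there is a natural isomorphism
$$\operatorname{Ext}^i_B(X,W\otimes V)\cong\operatorname{Hom}_R(DV,\operatorname{Ext}^i_B(X,W)).\tag{2.1}$$
If $W$ is a lattice, then $\operatorname{Hom}_B(X,W)$ is the kernel of a map between projective $R$-modules. Hence it is projective over $R$ whenever $\operatorname{gldim}R\le2$.

### 2.2. Split quasi-hereditary algebras

An algebra $A$ with lattices $\Delta(\lambda)$, indexed by a finite poset, is *split quasi-hereditary* if the following hold.

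- **(Q1)** $\operatorname{End}_A(\Delta(\lambda))=R$, and $\operatorname{Hom}_A(\Delta(\mu),\Delta(\lambda))=0$ unless $\mu\le\lambda$.
- **(Q2)** There are epimorphisms $P(\lambda)\to\Delta(\lambda)$ with $P(\lambda)$ projective, whose kernels are filtered by modules $\Delta(\mu)\otimes V$ with $\mu>\lambda$ and $V$ projective over $R$.
- **(Q3)** $\bigoplus_\lambda P(\lambda)$ is a generator.

Let $\mathcal F(\tilde\Delta)$ be the category of modules filtered by modules $\Delta(\lambda)\otimes V$. It contains the projective modules. We use the following facts from [Rou, §4.1] and [Cr3].

The algebra $A^{op}$ is split quasi-hereditary with standard modules $D\nabla(\lambda)$, where the $\nabla(\lambda)$ are the costandard $A$-modules. Refining the ordering changes neither $\Delta(\lambda)$ nor $\nabla(\lambda)$.

For a total ordering $1<\dots<t$, there is a chain of ideals $0=\mathfrak J_{t+1}\subseteq\dots\subseteq\mathfrak J_1=A$ with bimodule isomorphisms
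$$\mathfrak J_i/\mathfrak J_{i+1}\cong\Delta_i\otimes D\nabla_i.\tag{2.2}$$
The module $\Delta_t$ is projective, and $\mathfrak J_t^2=\mathfrak J_t$. The quotient $A/\mathfrak J_t$ is split quasi-hereditary, with standard modules $\Delta_i$ and costandard modules $\nabla_i$ for $i<t$. By (2.2), $\operatorname{Hom}_A(\mathfrak J_t,\Delta_t)\cong\nabla_t$.

For a characteristic tilting module $T$, the Ringel dual $\operatorname{End}_A(T)^{op}$ is split quasi-hereditary for the opposite ordering. Its left standard modules are $\operatorname{Hom}_A(T,\nabla(\lambda))$, and its right standard modules are $\operatorname{Hom}_A(\Delta(\lambda),T)$. These constructions commute with passage to fibres.

### 2.3. Cover theory

Let $A$ be split quasi-hereditary and $P$ a projective $A$-module. Put $B=\operatorname{End}_A(P)^{op}$ and $F=\operatorname{Hom}_A(P,-)$. The pair $(A,P)$ is a *cover* of $B$ if $F$ is fully faithful on projective modules. It is *0-faithful* if $F$ is fully faithful on $\mathcal F(\tilde\Delta)$. It is *1-faithful* if, in addition, $F$ induces bijections on $\operatorname{Ext}^1$ between objects of $\mathcal F(\tilde\Delta)$.

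Two covers of $B$ are *equivalent* if some equivalence of their module categories commutes with the functors $F$ and matches the standard modules, up to tensoring with invertible $R$-modules. Up to equivalence we may assume that $P=Ae$ for an idempotent $e$, so that $B=eAe$ and $FM=eM$. The functor $F$ has the right adjoint $G=\operatorname{Hom}_B(FA,-)$.

**Lemma 2.3.1.** *(a) Let $Y$ be a $B$-module with $B\in\operatorname{add}Y$. Put $A=\operatorname{End}_B(Y)^{op}$ and $P=\operatorname{Hom}_B(Y,B)$. Then $FA\cong Y$, $FG\cong\mathrm{id}$, and $G$ is fully faithful.*

*(b) A pair $(A,P)$ with $A$ split quasi-hereditary is a 0-faithful cover if and only if the unit $\Delta(\lambda)\to GF\Delta(\lambda)$ is bijective for all $\lambda$.*

*Proof.* (a) Since $B\in\operatorname{add}Y$, we have $\operatorname{Hom}_A(P,\operatorname{Hom}_B(Y,X))\cong\operatorname{Hom}_B(B,X)$ for every $X$. All three statements follow.

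(b) We have $\operatorname{Hom}_B(FM,FN)\cong\operatorname{Hom}_A(M,GFN)$. Taking $M=A$ gives necessity. Since $GF$ is left exact, the modules with bijective unit are closed under extensions and under $-\otimes V$. This gives sufficiency. ∎

We call $\mathcal Y=\operatorname{add}FA$ the *Young category* of a cover. If the cover is 0-faithful, then $A=\operatorname{End}_B(FA)^{op}$ and $\Delta(\lambda)=GF\Delta(\lambda)$. Thus two 0-faithful covers with the same modules $F\Delta(\lambda)$ are equivalent if and only if they have the same Young category.

**Definition 2.3.2.** A cover $(A,Ae)$ is *tight* if it is 0-faithful and $\nabla(\lambda)=Ae\nabla(\lambda)$ for all $\lambda$. A pair $(A,Ae)$ is *bifaithful* if, for all $\lambda$,
$$\nabla(\lambda)=Ae\nabla(\lambda)\qquad\text{and}\qquad D\Delta(\lambda)=(D\Delta(\lambda))eA.$$

By Nakayama's lemma, this agrees with the description by fibres in the introduction. Bifaithfulness is preserved by passing to $A^{op}$.

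## 3. The main result

### 3.1. Directed systems

**Definition 3.1.1.** A sequence $W_1,\dots,W_t$ of $B$-lattices is a *directed system* if:

- **(D1)** $\operatorname{End}_B(W_i)=R$, and $\operatorname{Hom}_B(W_j,W_i)=0$ for $j>i$;
- **(D2)** there are left ideals $0=J_{t+1}\subseteq\dots\subseteq J_1=B$ with $J_i/J_{i+1}\cong W_i\otimes U_i$, where each $U_i$ is projective over $R$.

It is *proper* if all the $U_i$ are faithful.

If $(J_i')$ is a second chain as in (D2), then $\operatorname{Hom}_B(J_i,B/J_i')=0$ by (D1). Hence the chain is unique and consists of two-sided ideals. Also, $J_t$ annihilates $W_i$ for $i<t$. So $W_1,\dots,W_{t-1}$ is a directed system for $B/J_t$.

Let $(A,Ae)$ be a 0-faithful cover with totally ordered weights. By (Q1) and (2.2), the modules $W_i=e\Delta_i$ form a directed system, with $J_i=e\mathfrak J_ie$ and $U_i=D(e\nabla_i)$. We say that the cover *belongs* to this system. If the cover is tight, then $e\nabla_i$ generates the faithful $R$-module $\nabla_i$ over $A$, so the system is proper.

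### 3.2. Universal extensions

Fix a directed system, and put $W=W_t$, $J=J_t$ and $\bar B=B/J$. Let $\bar{\mathcal Y}$ be the Young category of a 0-faithful cover of $\bar B$ belonging to $W_1,\dots,W_{t-1}$. Then $\bar B\in\bar{\mathcal Y}$, and (D1) gives
$$\operatorname{Hom}_B(W,X)=0\qquad\text{for all }X\in\bar{\mathcal Y}.\tag{3.1}$$

We consider subfunctors $H$ of $\operatorname{Ext}^1_B(-,W)$ on $\bar{\mathcal Y}$, that is, families of $R$-submodules $H(X)$ stable under pull-back. Call $H$ *ample* if $H(\bar B)=\operatorname{Ext}^1_B(\bar B,W)$. There is a least ample subfunctor:
$$H_{\min}(X)=\sum_{h\colon X\to\bar B}h^*\operatorname{Ext}^1_B(\bar B,W).\tag{3.2}$$

An *$H$-universal extension* of $X\in\bar{\mathcal Y}$ is an exact sequence
$$0\to W\otimes V\to\tilde X\to X\to0,$$
with $V$ projective over $R$, whose connecting map
$$\partial\colon DV=\operatorname{Hom}_B(W\otimes V,W)\to\operatorname{Ext}^1_B(X,W)$$
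has image $H(X)$. Under (2.1), the class of the sequence corresponds to $\partial$. Since $H(X)$ is finitely generated, $H$-universal extensions exist. They are closed under direct sums.

**Lemma 3.2.1.** *(a) Every map $f\colon X\to X'$ in $\bar{\mathcal Y}$ lifts to a map $\tilde X\to\tilde X'$ between any given $H$-universal extensions.*

*(b) Suppose $\operatorname{add}X=\bar{\mathcal Y}$. Then $\mathcal Y(H):=\operatorname{add}(W\oplus\tilde X)$ contains every $H$-universal extension of every object of $\bar{\mathcal Y}$. In particular, it depends only on $\bar{\mathcal Y}$ and $H$.*

*(c) If $H$ is ample, then $B\in\mathcal Y(H)$.*

*Proof.* (a) Let $\partial,\partial'$ be the connecting maps. The image of $f^*\partial'$ lies in $H(X)=\operatorname{im}\partial$. As $DV'$ is projective, $f^*\partial'=\partial\circ Dg$ for some $g\colon V\to V'$. So the pull-back of the second extension along $f$ equals the push-out of the first along $1\otimes g$. Hence $f$ lifts.

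(b) Let $\tilde X_1$ be an $H$-universal extension of $X_1$, with kernel $W\otimes V_1$. Choose $\iota\colon X_1\to X^n$ and $p\colon X^n\to X_1$ with $p\iota=1$, and lift them by (a). Then $1-\tilde p\tilde\iota$ has image in $W\otimes V_1$. So the identity of $\tilde X_1$ factors through $\tilde X^n\oplus(W\otimes V_1)$.

(c) The connecting map of $0\to J\to B\to\bar B\to0$ is surjective. So this sequence is $H$-universal, and (b) applies. ∎

Call $H$ *allowable* if it is ample and $\operatorname{Hom}_B(Z,W)$ is projective over $R$ for all $Z\in\mathcal Y(H)$. By Subsection 2.1, the second condition is automatic when $\operatorname{gldim}R\le2$.

### 3.3. The classification of 0-faithful covers

**Theorem 3.3.1.** *Let $W_1,\dots,W_t$ be a directed system for $B$. The assignment $(\bar{\mathcal Y},H)\mapsto\mathcal Y(H)$ is a bijection between:*

- *pairs in which $\bar{\mathcal Y}$ is the Young category of a 0-faithful cover of $\bar B$ belonging to $W_1,\dots,W_{t-1}$, and $H$ is an allowable subfunctor;*
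- *Young categories of 0-faithful covers of $B$ belonging to $W_1,\dots,W_t$.*

*If the system is proper, then the cover of $B$ is tight if and only if the cover of $\bar B$ is tight and $H=H_{\min}$.*

*Proof.* **Step 1: a pair gives a cover.** Let $\bar{\mathcal Y}=\operatorname{add}\bar Y$ and $\bar A=\operatorname{End}_B(\bar Y)^{op}$. Choose an $H$-universal extension
$$0\to W\otimes V\to Y\to\bar Y\to0.\tag{3.3}$$
After adding a copy of $W$ to the first two terms, we may assume that $\operatorname{add}Y=\mathcal Y(H)$. Put
$$A=\operatorname{End}_B(Y)^{op},\qquad G=\operatorname{Hom}_B(Y,-),\qquad\Delta_i=GW_i.$$

By (3.1), every endomorphism of $Y$ induces one of $\bar Y$. This gives a homomorphism $A\to\bar A$. If $X\in\bar{\mathcal Y}$, or if $X=W_i$ with $i<t$, then $\operatorname{Hom}_B(W,X)=0$, so $GX=\operatorname{Hom}_B(\bar Y,X)$. Hence $\Delta_1,\dots,\Delta_{t-1}$ are the standard $\bar A$-modules. The module $\Delta_t$ is a lattice because $H$ is allowable. It is projective because $W\in\operatorname{add}Y$.

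Let $\tilde X$ be an $H$-universal extension of $X\in\bar{\mathcal Y}$, with kernel $W\otimes V_X$. A map $Y\to X$ factors through $\bar Y$, so it lifts to $\tilde X$ by Lemma 3.2.1(a). We obtain an exact sequence
$$0\to\Delta_t\otimes V_X\to G\tilde X\to GX\to0,\tag{3.4}$$
in which $G\tilde X$ is projective over $A$. For $\tilde X=Y$ it shows that $A$ is projective over $R$, and that $A\to\bar A$ is onto with kernel $\Delta_t\otimes V$.

By Lemmas 3.2.1(c) and 2.3.1(a), $G$ is fully faithful. So (Q1) follows from (D1). For $i<t$, write the projective $\bar A$-module of (Q2) as $GX_i$ with $X_i\in\bar{\mathcal Y}$. Put $P(i)=G\tilde X_i$ and $P(t)=\Delta_t$. Then (Q2) follows from (3.4). Since $\operatorname{add}\bigoplus_iX_i=\bar{\mathcal Y}$, condition (Q3) follows from Lemma 3.2.1(b).

Thus $A$ is split quasi-hereditary. By Lemma 2.3.1, $(A,GB)$ is a 0-faithful cover with $F\Delta_i\cong W_i$ and Young category $\mathcal Y(H)$.

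**Step 2: a cover gives a pair.** Let $(A,Ae)$ be a 0-faithful cover belonging to the system. Put $\mathfrak J=\mathfrak J_t$ and $\bar A=A/\mathfrak J$. Then $e\bar Ae=\bar B$. Standardly filtered $\bar A$-modules are standardly filtered over $A$, so $(\bar A,\bar Ae)$ is a 0-faithful cover of $\bar B$. Put $\bar Y=e\bar A$ and $\bar{\mathcal Y}=\operatorname{add}\bar Y$.

The functor $F$ is an equivalence from projective $\bar A$-modules to $\bar{\mathcal Y}$. We may therefore define a subfunctor $H$ by
$$H(F\bar Q)=\operatorname{im}\big(\operatorname{Ext}^1_A(\bar Q,\Delta_t)\to\operatorname{Ext}^1_B(F\bar Q,W)\big).$$
For $Q=A$ or $Q=Ae$, put $\bar Q=Q/\mathfrak JQ$. There is a commutative diagram with exact rows
$$\begin{array}{ccccccc}
\operatorname{Hom}_A(Q,\Delta_t)&\to&\operatorname{Hom}_A(\mathfrak JQ,\Delta_t)&\to&\operatorname{Ext}^1_A(\bar Q,\Delta_t)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
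\operatorname{Hom}_B(FQ,W)&\to&\operatorname{Hom}_B(F\mathfrak JQ,W)&\to&\operatorname{Ext}^1_B(F\bar Q,W).
\end{array}$$
The first two vertical maps are bijective, by 0-faithfulness. Hence the third is injective, and $H(F\bar Q)$ is the image of the lower connecting map. In other words, $FQ\to F\bar Q$ is an $H$-universal extension.

Taking $Q=Ae$ shows that $H$ is ample. Taking $Q=A$, and using that $\Delta_t$ is projective, shows that $\operatorname{add}FA=\mathcal Y(H)$. Finally, $\operatorname{Hom}_B(FA,W)\cong\Delta_t$ is a lattice, so $H$ is allowable.

**Step 3: the constructions are inverse.** Step 2 shows that every cover arises from its pair, and this pair depends only on the equivalence class of the cover. Conversely, let $A$ be constructed as in Step 1. The kernel $\Delta_t\otimes V$ of $A\to\bar A$ is the trace of $\Delta_t$ in $A$, so it equals $\mathfrak J_t$. Applying $F$ to $0\to\mathfrak J_t\to A\to\bar A\to0$ gives back (3.3). This sequence determines $\bar{\mathcal Y}$ and $H(\bar Y)$, and hence $H$.

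**Step 4: tightness.** Keep the notation of Step 2, and assume that the system is proper. The costandard modules $\nabla_i$ with $i<t$ are those of $\bar A$, so only $\nabla_t$ has to be considered. The diagram for $Q=A$ gives an exact sequence of left $A$-modules
$$\Delta_t\xrightarrow{\ \beta\ }\nabla_t\to H(\bar Y)\to0.\tag{3.5}$$
Here $\nabla_t=\operatorname{Hom}_A(\mathfrak J,\Delta_t)$ and $\beta(w)(x)=xw$. The algebra $A$ acts on $H(\bar Y)$ by pull-back along right multiplications.

The submodule $eH(\bar Y)$ is the pull-back of $H(\bar B)=\operatorname{Ext}^1_B(\bar B,W)$ along the projection $\bar Y\to\bar Ye=\bar B$. Every map $\bar Y\to\bar B$ is right multiplication by an element of $\bar Ae$. Therefore
$$AeH(\bar Y)=H_{\min}(\bar Y).\tag{3.6}$$
If $\nabla_t=Ae\nabla_t$, then (3.5) and (3.6) give $H=H_{\min}$.

For the converse it suffices to show that $\operatorname{im}\beta\subseteq Ae\nabla_t$. Let $a\in\mathfrak Je$ and $\varphi\in e\nabla_t=\operatorname{Hom}_A(\mathfrak Je,\Delta_t)$. For $x\in\mathfrak J$ we have
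$$(a\varphi)(x)=\varphi(xa)=x\varphi(a),$$
so $a\varphi=\beta(\varphi(a))$. Now $\mathfrak Je\cong\Delta_t\otimes U_t$, and the faithful projective module $U_t$ is a generator over $R$. Hence the elements $\varphi(a)$ span $\Delta_t$, as required. ∎

### 3.4. Existence and uniqueness

**Theorem 3.4.1.** *Let $W_1,\dots,W_t$ be a directed system for $B$.*

*(a) Up to equivalence, at most one tight cover belongs to it.*

*(b) If $\operatorname{gldim}R\le2$, some 0-faithful cover belongs to it. If the system is also proper, a tight cover belongs to it.*

*(c) If a tight cover belonging to it is 1-faithful, then every 0-faithful cover belonging to it is equivalent to this one.*

*Proof.* We use induction on $t$. For $t=0$ all algebras are zero. Parts (a) and (b) follow from Theorem 3.3.1 with $H=H_{\min}$; for (a), recall that the system of a tight cover is proper.

For (c), let $A$ be tight and 1-faithful, and let $M,N$ be standardly filtered $\bar A$-modules. Since $\mathfrak J^2=\mathfrak J$, we have $\operatorname{Ext}^1_{\bar A}(M,N)=\operatorname{Ext}^1_A(M,N)$. The bijection from this group to $\operatorname{Ext}^1_B(FM,FN)$ factors through the subgroup $\operatorname{Ext}^1_{\bar B}(FM,FN)$. So $\bar A$ is also tight and 1-faithful. By induction there is only one choice for $\bar{\mathcal Y}$.

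The subfunctor attached to $A$ is $H_{\min}$ by tightness. It is all of $\operatorname{Ext}^1_B(-,W)$ by 1-faithfulness. Hence there is only one ample subfunctor. ∎

A 1-faithful cover uses the largest subfunctor at every step, so Theorem 3.3.1 also recovers Rouquier's uniqueness theorem. Tight covers lie at the opposite extreme.

**Corollary 3.4.2.** *Let $R$ be a field. A 0-faithful cover of $B$ with a simple preserving duality is tight. It is determined up to equivalence by the set of isomorphism classes of the modules $F\Delta(\lambda)$.*

*Proof.* The module $\Delta(\lambda)=GF\Delta(\lambda)$ has no nonzero submodule killed by $e$. By duality, $\nabla(\lambda)$ has no such quotient. So the cover is tight. By Theorem 3.4.1(a), it remains to recover an ordering from the modules $F\Delta(\lambda)$.

Let $L(\mu)$ be the simple top of $\Delta(\mu)$ and $P(\mu)$ its projective cover. Let $\preceq$ be generated by the relations $\mu\preceq\lambda$ for $[\Delta(\lambda):L(\mu)]\ne0$. By reciprocity and duality, $(P(\mu):\Delta(\lambda))=[\Delta(\lambda):L(\mu)]$. So $A$ is quasi-hereditary for $\preceq$.

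If $\mu\prec\lambda$ is a covering relation, there is a nonzero map $P(\mu)\to\operatorname{rad}\Delta(\lambda)$. Its image has no composition factor $L(\nu)$ with $\nu\succ\mu$, so it factors through $\Delta(\mu)$. Thus $\preceq$ is generated by the pairs with $\operatorname{Hom}_B(F\Delta(\mu),F\Delta(\lambda))\ne0$. ∎

## 4. Generically semisimple algebras

In Sections 4 and 5, $R$ is a Noetherian domain with fraction field $K$. We write $KM=K\otimes M$ and assume that $KB$ is split semisimple.

### 4.1. Admissible orderings

A total ordering $V_1<\dots<V_t$ of the simple $KB$-modules defines ideals
$$J_i=B\cap\bigoplus_{j\ge i}\operatorname{End}_K(V_j).$$
We identify the *layer* $J_i/J_{i+1}$ with the image of $J_i$ in $\operatorname{End}_K(V_i)=V_i\otimes_KV_i^*$.

**Definition 4.1.1.** The ordering is *admissible* if each layer is isomorphic, as a left $B$-module, to $W_i\otimes U_i$. Here $W_i$ is a $B$-lattice with $KW_i\cong V_i$, and $U_i$ is projective over $R$.

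In that case the evaluation map $W_i\otimes\operatorname{Hom}_B(W_i,J_i/J_{i+1})\to J_i/J_{i+1}$ is bijective. So we may choose lattices $W_i\subset V_i$ and $U_i\subset V_i^*$ with
$$J_i/J_{i+1}=W_i\otimes U_i\subset V_i\otimes_KV_i^*.\tag{4.1}$$

**Lemma 4.1.2.** *For an admissible ordering, $W_1,\dots,W_t$ is a proper directed system. Each $W_i$ is unique up to tensoring with an invertible $R$-module.*

*Proof.* A scalar in $K$ that preserves a nonzero lattice lies in $R$, so (D1) holds. Condition (D2) holds by definition, and each $U_i$ is nonzero, hence faithful.

Suppose $W\otimes U\cong W'\otimes U'$ are two descriptions of a layer, and put $I=\operatorname{Hom}_B(W,W')$. Then $I\otimes U'\cong U$, so $I$ is invertible. The evaluation map $W\otimes I\to W'$ becomes bijective after tensoring with the faithfully flat module $U'$. So it is bijective. ∎

**Lemma 4.1.3.** *Let $A$ be split quasi-hereditary with $KA$ semisimple, and let $e$ be an idempotent. If $D\Delta(\lambda)=(D\Delta(\lambda))eA$ for all $\lambda$, then $(A,Ae)$ is a 0-faithful cover of $eAe$. The converse holds if $R$ is a Dedekind domain.*

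*Proof.* The simple $KA$-modules are the $K\Delta(\lambda)$. Under either hypothesis $e$ kills none of them, so $F$ becomes an equivalence over $K$. Hence, for $\Delta=\Delta(\lambda)$,
$$GF\Delta=\{x\in K\Delta: eAx\subseteq\Delta\}=\{x\in K\Delta:\varphi(x)\in R\text{ for all }\varphi\in M\},$$
where $M=(D\Delta)eA$. If $M=D\Delta$, this set is $\Delta$, and Lemma 2.3.1(b) applies.

Over a Dedekind domain, $M$ is a lattice with $KM=KD\Delta$. It is determined by its dual, so $GF\Delta=\Delta$ forces $M=D\Delta$. ∎

### 4.2. Covers and orderings

Let $(A,Ae)$ be any cover of $B$. Then $KA=\operatorname{End}_{KB}(eKA)^{op}$ is Morita equivalent to $KB$. So $\lambda\mapsto eK\Delta(\lambda)$ identifies the weights with $\operatorname{Irr}KB$. We speak of a cover *for* a total ordering of $\operatorname{Irr}KB$ if that ordering refines the weight poset.

**Theorem 4.2.1.** *Fix a total ordering of $\operatorname{Irr}KB$.*

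*(a) If $B$ has a cover for this ordering, then the ordering is admissible.*

*(b) Up to equivalence, $B$ has at most one tight cover for this ordering. Every bifaithful cover is tight.*

*(c) If the ordering is admissible and $R$ is regular of dimension at most two, then $B$ has a tight cover for it.*

*(d) If $R$ is a Dedekind domain, every tight cover is bifaithful.*

*Proof.* (a) The ideal $e\mathfrak J_ie$ is an $R$-direct summand of $B$ that spans $\bigoplus_{j\ge i}\operatorname{End}_K(V_j)$. So it equals $J_i$. By (2.2), the layer is $e\Delta_i\otimes D(e\nabla_i)$.

(b) By (a) and Lemma 4.1.2, two tight covers belong to the same directed system, after tensoring their standard modules with invertible $R$-modules. Theorem 3.4.1(a) then applies. The second statement follows from Lemma 4.1.3.

(c) Combine Lemma 4.1.2 with Theorem 3.4.1(b).

(d) This is the converse in Lemma 4.1.3. ∎

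### 4.3. The hypotheses are needed

For $X\in\bar{\mathcal Y}$, both $\operatorname{Hom}_B(X,KW)$ and $\operatorname{Ext}^1_B(X,KW)$ vanish. So $\operatorname{Ext}^1_B(X,W)=\operatorname{Hom}_B(X,KW/W)$. We use this in both examples.

**Example 4.3.1.** Let $R$ be a discrete valuation ring with uniformiser $\pi$, and let
$$B=\{(a_1,a_2,a_3)\in R^3:a_1\equiv a_2\equiv a_3\bmod\pi\}.$$
Let $W_i=R$, with $B$ acting through $a_i$. The first two steps of the recursion involve no choice, and they give $\bar{\mathcal Y}=\operatorname{add}(\bar B\oplus W_2)$.

We have $\operatorname{Ext}^1_B(W_2,W_3)\cong R/\pi$. Every map $W_2\to\bar B$ lifts to $B$, so $H_{\min}(W_2)=0$. Hence there are exactly two 0-faithful covers for this ordering, and only one of them is tight.

**Example 4.3.2.** Let $R=k[[u,v,w]]$ for a field $k$. For $X\in M_2(R)$ put $\ell(X)=vX_{11}+wX_{12}$, and let
$$B=\{(a,\ a+uX,\ a+\ell(X)E_{21}+uZ):a\in R,\ X,Z\in M_2(R)\}.$$
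This is a subalgebra of $R\times M_2(R)\times M_2(R)$, free of rank $9$. Its layers are $R$, $uM_2(R)$ and $uM_2(R)$, so the given ordering is admissible. Again $\bar{\mathcal Y}=\operatorname{add}(\bar B\oplus W_2)$, and $\operatorname{Ext}^1_B(\bar B,W_3)=u^{-1}W_3/W_3$.

The maps $W_2\to\bar B$ are $x\mapsto(0,uxr)$, for row vectors $r$. So $H_{\min}(W_2)$ is spanned by the maps
$$x\mapsto x_1(vr_1+wr_2)E_{21}n,\qquad n\in u^{-1}W_3/W_3.$$
It is therefore isomorphic to the ideal $(v,w)$ of $R/(u)$, which has projective dimension two over $R$. Consequently $\operatorname{Hom}_B(\tilde W_2,W_3)=\ker(DV\to H_{\min}(W_2))$ is not projective. Thus $H_{\min}$ is not allowable, and there is no tight cover for this ordering.

## 5. Duality and Ringel duality

### 5.1. Simple preserving dualities

**Theorem 5.1.1.** *Let $(A,Ae)$ be a bifaithful cover of $B$. Suppose that $B$ has an $R$-linear anti-involution $*$ fixing its centre. Then $A$ is Morita equivalent to an algebra with an anti-involution that induces a simple preserving duality on every fibre.*

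*Proof.* Refine the weight poset to a total ordering. By Lemma 4.1.3, $(A^{op},eA)$ is a bifaithful cover of $B^{op}$. Through $*$ it is a cover of $B$. The ordering is the same, because $*$ fixes the central idempotents of $KB$.

For a $B$-module $X$, let $X^\natural$ be $\operatorname{Hom}_B(X,B)$, made into a left module by $*$. Put $Y=eA$. Since $A$ and $A^{op}$ are covers, we have $Ae=\operatorname{Hom}_B(eA,B)$ and $eA=\operatorname{Hom}_{B^{op}}(Ae,B)$. So the canonical map $Y\to Y^{\natural\natural}$ is bijective, and the Young category of $A^{op}$ is $\operatorname{add}Y^\natural$. Theorem 4.2.1(b) gives $\operatorname{add}Y^\natural=\operatorname{add}Y$.

The module $Z=Y\oplus Y^\natural$ carries the nondegenerate hyperbolic hermitian form with values in $B$. Taking adjoints defines an anti-involution $\tau$ of $A'=\operatorname{End}_B(Z)^{op}$, and $A'$ is Morita equivalent to $A$.

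The centre of $KA'$ is that of $KB$, and $\tau$ fixes it. Hence $\tau$ preserves each ideal $\mathfrak J_i$ of $A'$. The $i$-th simple module of a fibre is the unique one killed by $\mathfrak J_{i+1}$ and not by $\mathfrak J_i$. It is therefore isomorphic to its $\tau$-twisted dual. ∎

In the next statement, the poset of a cellular algebra [GL] is oriented so that the cell ideals correspond to upper sets.

**Corollary 5.1.2.** *Let $R$ be regular of dimension at most two, and let $B$ be cellular with poset $(\Lambda,\preceq)$ and $KB$ semisimple. Then $B$ has exactly one tight cover with weight poset $(\Lambda,\preceq)$. This cover sends standard modules to cell modules. If $R$ is a Dedekind domain, all its fibres have a simple preserving duality.*

*Proof.* Choose a total refinement of $\preceq$. Its ideals $J_i$ form a cell chain, so it is admissible, with the cell modules as the $W_i$. By Theorems 4.2.1 and 5.1.1, it only remains to check that the tight cover satisfies (Q2) for $\preceq$.

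We use induction, in the notation of Step 1 of Theorem 3.3.1. So $X_i$ is filtered by modules $W_j\otimes V$ with $j\succeq i$. If $i\prec t$, then (3.4) gives (Q2) for $P(i)$.

Suppose that $i\not\preceq t$. Let $I$ be the ideal spanned by the cells $j\not\preceq t$. Then $I\cap J=0$, and $B/(I+J)$ is filtered by cell modules $W_j$ with $j\prec t$. So every map $X_i\to\bar B$ has image in $(I+J)/J\cong I$, and it lifts to $B$. Hence $H_{\min}(X_i)=0$, and we may take $\tilde X_i=X_i$. ∎

This applies, for example, to Brauer algebras over $\mathbb Z[\delta]$ [GL]. It also applies to generic Hecke algebras of Weyl groups with the bad primes inverted [Ge]. Quasi-hereditary endomorphism algebras for the latter were constructed in [DPS2].

### 5.2. Ringel duals

**Lemma 5.2.1.** *Let $S$ be split quasi-hereditary, and let $Q$ be a summand of a characteristic tilting module $T$. Suppose that, for every $\mathfrak m$, the module $T(\mathfrak m)$ is both a submodule and a quotient of modules in $\operatorname{add}Q(\mathfrak m)$. Then $(\operatorname{End}_S(T)^{op},\operatorname{Hom}_S(T,Q))$ is bifaithful.*

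*Proof.* Let $e$ be the projection onto $Q$, and work over a residue field. A nonzero map $T\to\nabla(\lambda)$ has nonzero composite with some map $Q\to T$. So no nonzero submodule of $\operatorname{Hom}_S(T,\nabla(\lambda))$ is killed by $e$.

Likewise, a nonzero map $\Delta(\lambda)\to T$ has nonzero composite with some map $T\to Q$. So the same holds for $\operatorname{Hom}_S(\Delta(\lambda),T)$. These are the left and right standard modules of the Ringel dual. ∎

**Theorem 5.2.2.** *Let $(A,Ae)$ be a bifaithful cover of $B$, and suppose that $B\cong DB$ as left modules.*

*(a) The module $Ae$ is a summand of a characteristic tilting module $T$. The pair $(\operatorname{End}_A(T)^{op},\operatorname{Hom}_A(T,Ae))$ is a bifaithful cover of $B$ for the opposite ordering.*

*(b) If an automorphism of $B$ reverses the weight poset, then $A$ is Ringel self-dual.*

*(c) For every $\mathfrak m$, the pair $(A(\mathfrak m),A(\mathfrak m)e)$ is a cover of $B(\mathfrak m)$.*

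*Proof.* We have $Ae\cong GB\cong\operatorname{Hom}_B(eA,DB)\cong D(eA)$. So $Q=Ae$ has both a standard and a costandard filtration, and we may choose $T$ with $Q$ as a summand.

The module $T(\mathfrak m)$ has a costandard filtration, so it is generated by $eT(\mathfrak m)$. Thus it is a quotient of a module in $\operatorname{add}Q(\mathfrak m)$. It also has a standard filtration, so $e$ kills none of its simple submodules. Thus it embeds in a sum of copies of $D(eA)(\mathfrak m)\cong Q(\mathfrak m)$.

Part (a) now follows from Lemmas 5.2.1 and 4.1.3. The labels agree because $\operatorname{Hom}_A(Q,\nabla(\lambda))=e\nabla(\lambda)$. Part (b) follows from (a) and Theorem 4.2.1(b).

For (c) we use [CE, Lemma 3.2.1]. It states that the dominant dimension of a split quasi-hereditary algebra relative to $Q\in\operatorname{add}T$ is at least the sum of the dominant and codominant dimensions of $T$ relative to $Q$. Over a fibre, both terms are at least one. So there is an exact sequence $0\to A(\mathfrak m)\to Q_1\to Q_2$ with $Q_1,Q_2\in\operatorname{add}Q(\mathfrak m)$. Each $Q_i$ lies in the image of $G$, and $GF$ is left exact. Hence $A(\mathfrak m)\cong GFA(\mathfrak m)$. ∎

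### 5.3. Examples

The following known covers are bifaithful. Each is therefore determined by $B$ and the ordering alone, and (3.2) constructs its Young modules.

**Schur algebras.** Over any field, Weyl modules of the Schur algebra $S(d,d)$ embed in tensor space, which is the projective-injective module defining the cover. There is also a simple preserving duality. So $S_{\mathbb Z}(d,d)$ is the unique tight cover of the integral group ring of the symmetric group for the dominance ordering. For $d\ge2$ it is not 1-faithful [Cr1].

**Ringel duals of $q$-Schur algebras.** For all $n$ and $d$, the hypothesis of Lemma 5.2.1 holds for the $q$-Schur algebra $S_q(n,d)$ over $\mathbb Z[x,x^{-1}]$, with $q=x^{-2}$ and $Q$ the tensor space [Cr2]. So the covers of quotients of Hecke algebras constructed in [Cr2] are the unique tight covers for their orderings.

**Cherednik categories $\mathcal O$.** Deformed over the completed parameter space, category $\mathcal O$ of a complex reflection group is a cover of the generically semisimple Hecke algebra [Rou, §5.2]. Simple submodules of standard modules have full support, and so do simple quotients of costandard modules [GGOR, Proposition 5.21 and §4.2]. So this cover is bifaithful at every parameter. Comparisons at the parameters excluded in [Rou] were obtained by other methods in [RSVV, Lo1, Lo2]. Theorem 4.2.1(b) makes no distinction between these parameters and the others.

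## 6. Uniqueness of the cover of the Temperley–Lieb algebra

Let $R=\mathbb Z[x,x^{-1}]$, $\delta=-x-x^{-1}$ and $B=TL_d(\delta)$. We use the diagram basis; see [GL]. For $0\le r\le d$ with $r\equiv d\pmod 2$, let $C_r$ be the cell module with $r$ through strands, and put $V_r=KC_r$. Let $I_r$ be the ideal spanned by the diagrams with at most $r$ through strands. Then
$$I_r=B\cap\bigoplus_{s\le r}\operatorname{End}_K(V_s).$$

For $r\ge1$ there is an idempotent diagram $f_r$ with $r$ through strands such that $f_rBf_r\cong TL_r(\delta)$. For $s\le r$, the module $f_rC_s$ is the cell module of $TL_r(\delta)$ with $s$ through strands.

### 6.1. The ordering is forced

**Lemma 6.1.1.** *Let $s<r$ and $(r,s)\ne(2,0)$. The cell module of $TL_r(\delta)$ with $s$ through strands becomes reducible under some specialisation $R\to\mathbb C$.*

*Proof.* Consider its invariant bilinear form, divided by $\delta$ if $s=0$. The entries of the Gram matrix are $0$ or powers of $\delta$, and some entry equals $1$.

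The diagonal entries equal $\delta^m$, where $m=(r-s)/2$ for $s>0$ and $m=r/2-1$ for $s=0$. All other entries have smaller degree. By assumption $m>0$, so the determinant is a monic polynomial in $\delta$ of positive degree. At a complex root, the radical of the form is a proper nonzero submodule. ∎

**Proposition 6.1.2.** *For $d\ge3$, the only admissible ordering is $V_d<V_{d-2}<V_{d-4}<\cdots$.*

*Proof.* This ordering is admissible, since its chain of ideals is the cell chain. Suppose that another ordering is admissible. At the first place where the two differ, it has $V_s$ in place of $V_r$, with $s<r$.

The layer of $V_s$ is then the image of $I_r$ in $\operatorname{End}_K(V_s)$. Write it as $W\otimes U$, as in (4.1), and put $f=f_r$. Since $fI_rf=fBf$, the image of $TL_r(\delta)$ in $\operatorname{End}_K(fV_s)$ is $fW\otimes Uf$.

This ring preserves $fW$ and contains the identity. Hence $Uf=D(fW)$, and the ring is $\operatorname{End}_R(fW)$. So $fW$ remains simple under every specialisation to $\mathbb C$. The lattices $fW$ and $fC_s$ have the same character, so the same is true of $fC_s$. By Lemma 6.1.1, $(r,s)=(2,0)$.

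Thus $d\ge4$ is even and the ordering ends with $V_4<V_0<V_2$. The ideal $J=B\cap\operatorname{End}_K(V_2)$ is then a product of lattices as in (4.1). So is $f_4Jf_4$, and we may assume that $d=4$. Localise at the prime $(\delta)$, so that $R$ becomes a discrete valuation ring with uniformiser $\delta$.

The ideal $J$ is the kernel of $I_2\to\operatorname{End}_K(V_0)$. It embeds in the layer $L=I_2/I_0\cong C_2\otimes C_2$, and $L/J\cong\bar I_2/\bar I_0$. Here the bars denote images in $\operatorname{End}_R(C_0)$.

The Gram matrix of $C_0$ is $\delta\begin{pmatrix}\delta&1\\1&\delta\end{pmatrix}$, so $\bar I_0=\delta\operatorname{End}_R(C_0)$. Modulo $\delta$, the first two cup-cap generators act on $C_0$ as the two off-diagonal matrix units. So $\bar I_2=\operatorname{End}_R(C_0)$, by Nakayama's lemma. Hence $L/J$ has length $4$.

On the other hand, $L$ and $J$ are both products of lattices in $V_2\otimes_KV_2^*$, and $\dim V_2=3$. So $J=(g\otimes h)L$ for some $g\in\mathrm{GL}(V_2)$ and $h\in\mathrm{GL}(V_2^*)$. The length of $L/J$ is the valuation of $(\det g)^3(\det h)^3$, which is divisible by $3$. This is a contradiction. ∎

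### 6.2. Uniqueness

**Theorem 6.2.1.** *Let $d\ge3$. Up to equivalence, $TL_d(-x-x^{-1})$ has exactly one 0-faithful split quasi-hereditary cover over $\mathbb Z[x,x^{-1}]$. It is the cover formed by the Ringel dual of the $q$-Schur algebra $S_q(2,d)$, where $q=x^{-2}$.*

*Proof.* Let $T$ be a characteristic tilting module of $S_q(2,d)$, and let $Q$ be the tensor space. We use two results of [CE].

First, over every field, the dominant and codominant dimensions of $T$ relative to $Q$ are $d/2$ or $\infty$ [CE, Theorem 2, its $q$-analogue, and §2.4]. So the Ringel dual cover is bifaithful by Lemma 5.2.1, and it is tight by Theorem 4.2.1(b).

Second, over $\mathbb Z[x,x^{-1}]$ its Hemmer–Nakano dimension is at least $d/2-1$ for even $d$, and infinite for odd $d$ [CE, §7]. Since $d\ge3$, the cover is 1-faithful.

Now let $A'$ be any 0-faithful cover, and refine its weight poset to a total ordering. This ordering is admissible by Theorem 4.2.1(a), so it is the one in Proposition 6.1.2. By Lemma 4.1.2, after tensoring standard modules with invertible $R$-modules, both covers belong to the directed system $C_d,C_{d-2},\dots$. They are equivalent by Theorem 3.4.1(c). ∎

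For $d=2$ both orderings are admissible and the recursion involves no choice. So there are exactly two 0-faithful covers in that case.
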